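# A monadic sentence of quantifier depth four with no limiting probability for every $\alpha\in(0,1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupavskii and Zhukovskii found a monadic second order sentence of quantifier depth 4 that violates the zero-one law in $G(n,n^{-\alpha})$ for a sequence of rational $\alpha$ tending to $1/2$. We construct a single sentence of quantifier depth 4 whose probability has lower limit 0 and upper limit 1 for every $\alpha\in(0,1)$. Depth 4 is optimal. As a consequence, we determine for every $\alpha\in(0,1]$ the least quantifier depth at which the monadic zero-one law fails.

## 1. Introduction

We consider first order (FO) and monadic second order (MSO) sentences about graphs, with the relations $=$ and $\sim$ (adjacency). Set variables range over sets of vertices. The *quantifier depth* of a sentence is the length of its longest chain of nested quantifiers, counting both vertex and set quantifiers.

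The *spectrum* of a sentence $\varphi$ is the set of $\alpha>0$ for which $\mathsf P(G(n,n^{-\alpha})\models\varphi)$ tends neither to 0 nor to 1. The *MSO zero-one $k$-law* holds at $\alpha$ if $\alpha$ is in the spectrum of no MSO sentence of depth at most $k$. We write a.a.s. for "with probability tending to 1".

### Previous results

Kupavskii and Zhukovskii [4, Theorems 3 and 4] proved two results on short MSO sentences.

* Some MSO sentence of depth 4 has an infinite spectrum. The exponents they exhibit have the form $\frac12+\frac1{2(m+1)}$.
* The MSO zero-one 3-law fails exactly when
$$\alpha\in\left\{\tfrac45,\tfrac56,1,\tfrac98,\tfrac76,\tfrac65,\tfrac54,\tfrac43,\tfrac32,2\right\}.\tag{1}$$

The spectrum of an FO sentence contains only rational numbers (Shelah and Spencer [6]). At depth 4 it is finite, as Yarovikov and Zhukovskii [8] showed in answer to a question from [4].

With no restriction on depth, Tyszkiewicz [7] proved that for every $\alpha\in(0,1)$ some MSO sentence has no limiting probability. His sentence is not fully explicit. Zhukovskii and Sánchez [9] gave the bound 11 for the depth of one part of it. Egorova and Zhukovskii [2] constructed, for each $\delta>0$, an existential MSO sentence with no limiting probability for all $\alpha<1-\delta$. Their sentence depends on $\delta$. For constant edge probability, short non-convergent sentences are known [1, 5].

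### New results

**Theorem 1.** *There is an MSO sentence $\varphi$ of quantifier depth 4, with two set variables and two vertex variables, such that for every $\alpha\in(0,1)$,*
$$\liminf_{n\to\infty}\mathsf P\big(G(n,n^{-\alpha})\models\varphi\big)=0,\qquad \limsup_{n\to\infty}\mathsf P\big(G(n,n^{-\alpha})\models\varphi\big)=1.$$

**Corollary 2.**

1. *Some MSO sentence of depth 4 has spectrum exactly $(0,1]$.*
2. *For $\alpha\in(0,1]$, the least $k$ for which the MSO zero-one $k$-law fails is 3 if $\alpha\in\{\frac45,\frac56,1\}$, and 4 otherwise.*
3. *For $\alpha\in(0,1)\setminus\{\frac45,\frac56\}$, the least depth of an MSO sentence with no limiting probability is 4.*

*Proof.* Parts 2 and 3 follow from Theorem 1 and (1). For part 1, take the sentence "either there is no isolated vertex and $\varphi$ holds, or there are both an isolated vertex and a triangle". For $\alpha<1$ there is a.a.s. no isolated vertex, and Theorem 1 applies. For $\alpha\ge1$ there is a.a.s. an isolated vertex. The probability of a triangle tends to $1-e^{-1/6}$ when $\alpha=1$ and to 0 when $\alpha>1$. ∎

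To my knowledge, no sentence of depth 4 was previously known to have an irrational number in its spectrum, or to have no limiting probability for even one $\alpha$. Nor do I know of an earlier bound, valid for all $\alpha\in(0,1)$, on the depth needed for non-convergence. Unlike the sentences in [2], ours is not existential.

### Idea of the proof

As in earlier non-convergence proofs such as [2], we force a cardinality to lie in a sparse set of integers, while the random graph confines it to a narrow window. The new point is how to do this with four quantifiers.

Our sentence asks for a set $X$ that induces some isolated vertices and some cycles. Let $C$ be the common neighbourhood of the isolated vertices. Each vertex of $C$ must select, by its neighbours, one of the two colour classes of every even cycle. Every possible selection must occur exactly once. Hence $|C|$ is a power of 2.

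Sizes of common neighbourhoods of few vertices are concentrated, so for infinitely many $n$ this is impossible. For infinitely many other $n$, we find the required configuration in the random graph.

Sections 2 and 3 are deterministic. Sections 4 and 5 prove the two halves of Theorem 1, using only standard estimates for the binomial distribution (see [3]).

## 2. The sentence

Let $G$ be a graph on a vertex set $V$. For nonempty $T\subseteq V$, let $\Gamma(T)$ be the set of vertices adjacent to every vertex of $T$.

Given $X\subseteq V$, let $I$ be the set of isolated vertices of $G[X]$. Put
$$A=X\setminus I,\qquad H=G[A],\qquad C=\Gamma(I)\quad(\text{when }I\ne\varnothing).$$
Note that $\Gamma(T)\cap X=\varnothing$ for every nonempty $T\subseteq I$.

Given a second set $Y$, put
$$W=X\cap Y,\qquad U=X\setminus Y,\qquad S=Y\setminus X.$$
Choosing $Y$ is the same as choosing arbitrary sets $W\subseteq X$ and $S\subseteq V\setminus X$. A vertex is *marked* if it has a neighbour in $S$. It *avoids* $W$ if it has no neighbour in $W$.

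### Abbreviations

Membership in $X,W,U,S$ is quantifier-free. For $B\in\{X,W,U,S\}$, define
$$\mathsf n_B(x):=\exists y\,(B(y)\wedge x\sim y),\qquad \mathsf a_B(x):=\forall y\,(B(y)\to x\sim y).$$
These say that $x$ has a neighbour in $B$, and that $x$ is adjacent to all of $B$. They have depth 1, as do
$$I(x):=X(x)\wedge\neg\mathsf n_X(x),\qquad A(x):=X(x)\wedge\mathsf n_X(x).$$

The statements "$|B|=1$", "$|B|\ge2$", "$W$ is a clique" and "$\varnothing\ne W\subsetneq I$" can all be written with depth 2, using only the vertex variables $x,y$. The same is true of the following formulas:
$$\begin{aligned}
\mathrm{adm}&:=\forall x\,\big(I(x)\to\neg Y(x)\wedge\mathsf a_S(x)\big),\\
\mathrm{prop}&:=\mathrm{adm}\wedge\forall x\,\big(U(x)\wedge\mathsf n_U(x)\to\mathsf n_S(x)\big)\wedge\forall x\,\big(W(x)\wedge\mathsf n_W(x)\to\neg\mathsf n_U(x)\big),\\
\mathrm{tot}&:=\mathrm{prop}\wedge\forall x\,\big(W(x)\to\neg\mathsf n_W(x)\big),\\
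\mathrm{full}&:=\forall x\,\big(I(x)\to\forall y\,(x\sim y\to Y(y))\big),\\
\mathrm{av}&:=\exists x\,\big(S(x)\wedge\neg\mathsf n_W(x)\big).
\end{aligned}$$

When $I\neq\varnothing$, their meanings are as follows.

* $Y$ is *admissible* (adm) if $W\subseteq A$ and $S\subseteq C$.
* $Y$ is *proper* (prop) if it is admissible, every edge inside $U$ has both ends marked, and every component of $H$ that has an edge inside $W$ lies entirely in $W$.
* $Y$ is *total* (tot) if it is proper and $W$ is independent.
* If $|I|=1$, an admissible $Y$ satisfies full exactly when $S=C$.
* The formula av says that some vertex of $S$ avoids $W$.

Finally, the formula
$$\mathrm{one}:=\neg\exists Y\,\big[\exists x\,(I(x)\wedge Y(x))\wedge\exists x\,(I(x)\wedge\neg Y(x))\big]$$
has depth 3 and says that $|I|\le1$.

### The axioms

Each of the following has $X$ as its only free variable.

**(A1)** $\exists x\,I(x)$.

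**(A2)** $\neg\exists Y\big[|W|\ge2\wedge\exists x\,(X(x)\wedge\mathsf a_W(x)\wedge\mathsf n_U(x))\big]\ \wedge\ \neg\exists Y\big[|W|=1\wedge\exists x\,(X(x)\wedge\mathsf n_W(x)\wedge\neg\mathsf n_U(x))\big]$.

**(A3)** $\forall Y\big[\big(\varnothing\ne W\subsetneq I\ \wedge\ \forall x\,(S(x)\leftrightarrow\mathsf a_W(x))\big)\to\forall x\,\mathsf n_S(x)\big]$.

**(A4)** $\neg\exists Y\big[\mathrm{prop}\wedge|S|=1\wedge\exists x\,(A(x)\wedge U(x))\wedge\forall x\,\big(A(x)\wedge\mathsf n_S(x)\to W(x)\wedge\mathsf n_W(x)\big)\big]$.

**(A5)** $\neg\exists Y\big[\mathrm{adm}\wedge|S|=1\wedge\forall x\,(W(x)\to\mathsf n_W(x))\wedge\forall x\,(W(x)\wedge\mathsf n_U(x)\to\mathsf n_S(x))\wedge\exists x\,(U(x)\wedge\mathsf n_W(x)\wedge\mathsf n_U(x))\big]$.

**(A6)** $\neg\exists Y\big[\mathrm{adm}\wedge(W\text{ is a clique})\wedge\forall x\,(W(x)\to\mathsf n_S(x))\wedge\exists x\,(S(x)\wedge\mathsf n_W(x)\wedge\neg\mathsf a_W(x))\big]$.

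**(A7)** $\neg\exists Y\big[\mathrm{prop}\wedge|S|\ge2\wedge\forall x\,(S(x)\to\neg\mathsf n_W(x))\big]$.

**(A8)** $\exists Y\ \mathrm{tot}$.

**(A9)** $\forall Y\,[\mathrm{tot}\to\mathrm{av}]\ \vee\ \big(\mathrm{one}\wedge\forall Y\,[\mathrm{tot}\wedge\mathrm{full}\to\mathrm{av}]\big)$.

Define
$$\varphi:=\exists X\,\big((\mathrm{A1})\wedge\dots\wedge(\mathrm{A9})\big).$$
Every quantifier over $Y$ is applied to a formula of depth 2, and lies in the scope of no quantifier other than $\exists X$. Thus $\varphi$ has depth 4. Its only variables are $X,Y,x,y$.

The first three axioms have direct translations.

* (A1) says that $I\ne\varnothing$.
* The two halves of (A2) forbid vertices of degree at least 3 and of degree 1 in $G[X]$. So (A2) says that $H$ is a disjoint union of cycles, possibly empty.
* (A3) says that, for every nonempty $T\subsetneq I$, every vertex of $G$ has a neighbour in $\Gamma(T)$.

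## 3. Models of the axioms

### 3.1 The axioms force a power of two

**Lemma 3.** *In any finite graph, if $X$ satisfies (A1)–(A9), then $|C|=2^k$, where $k$ is the number of even cycles of $H$.*

*Proof.* By (A1) and (A2), $C$ is defined and $H$ is a disjoint union of cycles.

*Step 1: every $c\in C$ has a neighbour on every even cycle $Z$.* Suppose not. Take $S=\{c\}$, and let $W$ consist of $A\setminus Z$ and one colour class of $Z$. There is no edge inside $U$, and this $Y$ is proper. The set $A\cap U$ is nonempty. Every marked vertex of $A$ lies outside $Z$, so it belongs to $W$ and has a neighbour in $W$. This contradicts (A4).

*Step 2: if $c\in C$ has two distinct neighbours on a cycle of $H$, then both arcs between them have length at most 2.* Suppose one arc has length at least 3. Take $S=\{c\}$, and let $W$ be the vertex set of the other arc, including its ends. Each vertex of $W$ has a neighbour in $W$. Only the two ends have neighbours in $U$, and they are marked. The first inner vertex of the long arc has neighbours in both $W$ and $U$. This contradicts (A5).

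By Steps 1 and 2, the neighbours of $c$ on an even cycle form a nonempty subset of one colour class. Thus $c$ selects one colour class from each even cycle. Call this selection the *code* of $c$. There are $2^k$ possible codes, and we will show that each occurs exactly once.

*Step 3: every odd cycle of $H$ is a triangle, and for any $S\subseteq C$ it has 0, 2 or 3 marked vertices.* Applying (A6) with $S=C$ and $W=\{u,v\}$ gives:

$(*)$ If $uv$ is an edge of $H$ and both $u$ and $v$ have neighbours in $C$, then they have the same neighbours in $C$.

By (A8) there is a total set $Y_0$. Let $W_0=X\cap Y_0$. Since $W_0$ is independent, every odd cycle has an edge $uv$ with both ends outside $W_0$. Since $Y_0$ is proper, both $u$ and $v$ have neighbours in $C$. By $(*)$ they have a common neighbour in $C$, so by Step 2 the cycle is a triangle.

By $(*)$ again, any vertex of $C$ with a neighbour on this triangle is adjacent to both $u$ and $v$. This proves the claim.

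*Step 4: distinct vertices of $C$ have distinct codes.* Suppose $c\ne c'$ have the same code, and take $S=\{c,c'\}$. On each even cycle, put into $W$ the class that they do not select. On each triangle, put into $W$ the unmarked vertices.

By Step 3, each triangle lies entirely in $W$ or has at most one vertex in $W$. Every edge inside $U$ has both ends marked. So $Y$ is proper, and both $c$ and $c'$ avoid $W$. This contradicts (A7).

*Step 5: every code occurs.* Fix a code and take $S=C$. Let $W$ agree with $W_0$ on the odd cycles. On each even cycle, let it be the class that the code does not select.

Every vertex marked under $Y_0$ is still marked, so $Y$ is total. If $|I|=1$, then $Y$ also satisfies full. Hence either disjunct of (A9) gives a vertex of $C$ that avoids $W$. This vertex has the chosen code. ∎

### 3.2 Configurations that satisfy the axioms

Let $k\ge1$. Call $X$ a *$k$-frame* if $I\neq\varnothing$, the set $C$ can be identified with $\{0,1\}^k$, and the following conditions hold.

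* **(F1)** The components of $H$ are even cycles $Z_1,\dots,Z_k$ and, if $|I|\ge2$, one triangle $u_cv_cw_c$ for each $c\in C$.
* **(F2)** The colour classes of $Z_i$ are labelled $Z_i^0,Z_i^1$. Each $c=(c_1,\dots,c_k)\in C$ has exactly one neighbour on $Z_i$, and it lies in $Z_i^{c_i}$.
* **(F3)** Every edge of $Z_i$ has an end with no neighbour in $C$.
* **(F4)** If $|I|\ge2$, the only edges between $C$ and the triangle $u_cv_cw_c$ are $cu_c$ and $cv_c$.

Admissibility only guarantees $S\subseteq C$. The purpose of the triangles is to force $S=C$ for every total $Y$. When $|I|=1$, the formula full does this job instead.

**Lemma 4.** *A $k$-frame satisfies all the axioms except possibly (A3).*

*Proof.* Axioms (A1) and (A2) are clear. We first record two facts about any proper $Y$.

(a) *Either $Z_i\subseteq W$, or $W\cap Z_i$ is a colour class.* Indeed, by (F3), $Z_i$ has no edge inside $U$. If $Z_i\not\subseteq W$, it has no edge inside $W$ either.

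(b) *Either the triangle $u_cv_cw_c$ lies in $W$, or $c\in S$ and $u_c,v_c\in U$.* Indeed, if the triangle is not contained in $W$, it has at most one vertex in $W$. It then has an edge inside $U$, whose ends must be marked. By (F4), this edge is $u_cv_c$, and $c\in S$.

We now check the remaining axioms.

(A4). Suppose $Y$ violates it, with $S=\{c\}$. Some component of $H$ is not contained in $W$. If it is a triangle, (b) gives a marked vertex of $A$ outside $W$, a contradiction. If it is $Z_i$, then by (a) the neighbour of $c$ on $Z_i$ cannot both lie in $W$ and have a neighbour in $W$. This is again a contradiction.

(A5). Suppose $Y$ violates it, with $S=\{c\}$. Consider a cycle containing a vertex of $U$ that has neighbours in both $W$ and $U$. A maximal arc of $W$ on this cycle has two distinct ends, and both are marked. The cycle also has at least two vertices in $U$, so it is not a triangle. Hence $c$ has two neighbours on some $Z_i$, contrary to (F2).

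(A6). A violating $W$ must have at least two vertices. By (F3) and (F4), such a clique of marked vertices is $\{u_c,v_c\}$ for some $c$. The only vertex of $C$ with a neighbour in this set is $c$, which is adjacent to both its vertices.

(A7). Suppose $Y$ is proper and distinct $c,c'\in S$ avoid $W$. Choose $i$ with $c_i\ne c_i'$. By (F2), $W$ contains neither colour class of $Z_i$. This contradicts (a).

(A8). Take $S=C$. Let $W$ consist of the classes $Z_i^0$ and, if $|I|\ge2$, the vertices $w_c$. This $Y$ is total.

(A9). If $|I|\ge2$, then (b) shows that every total $Y$ has $S=C$ and has all $u_c,v_c$ outside $W$. If $|I|=1$, we verify the second disjunct, so again we need only consider total $Y$ with $S=C$.

In both cases, (a) gives $W\cap Z_i=Z_i^{\sigma_i}$ for some $\sigma_i\in\{0,1\}$. The vertex $(1-\sigma_1,\dots,1-\sigma_k)\in S$ avoids $W$. ∎

## 4. The lower limit is zero

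From now on, fix $\alpha\in(0,1)$ and put $p=n^{-\alpha}$ and $G=G(n,p)$. Let $r$ be the largest integer with $r\alpha<1$, and put $\beta=1-r\alpha$. Then
$$r\ge1,\qquad 0<\beta\le\min\{\alpha,1-\alpha\},\qquad r\ge2\iff\alpha<\tfrac12.\tag{2}$$
Implicit constants may depend on $\alpha$, and $n$ is assumed to be large.

**Lemma 5.** *A.a.s. both of the following hold.*

(i) *$|\Gamma(T)|=(1+o(1))\,n^{1-|T|\alpha}$, uniformly over all $T$ with $1\le|T|\le r$.*

(ii) *For every $T$ with $|T|=r$, some vertex has no neighbour in $\Gamma(T)$.*

*Proof.* If $|T|=j\le r$, then $|\Gamma(T)|$ has distribution $\mathrm{Bin}(n-j,p^j)$, with mean at least $n^\beta/2$. By Chernoff's inequality, a relative deviation exceeding $n^{-\beta/3}$ has probability $\exp(-\Omega(n^{\beta/3}))$. A union bound gives (i).

For (ii), fix $T$ and expose the pairs meeting $T$. Suppose that $|\Gamma(T)|\le2n^\beta$, which is at most $2/p$. Each vertex outside $T\cup\Gamma(T)$ independently has no neighbour in $\Gamma(T)$ with probability at least $(1-p)^{2/p}\ge e^{-3}$. So the conditional probability that there is no such vertex is $e^{-\Omega(n)}$. A union bound and (i) finish the proof. ∎

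Suppose $G$ has properties (i) and (ii), and $X$ witnesses $\varphi$. If $|I|>r$, then (A3), applied to an $r$-element subset of $I$, contradicts (ii). Hence $j=|I|$ lies in $\{1,\dots,r\}$. By Lemma 3 and (i),
$$\operatorname{dist}\big((1-j\alpha)\log_2n,\ \mathbb Z\big)=o(1).\tag{3}$$

For each $j\le r$, the set of real $s>0$ with $\operatorname{dist}((1-j\alpha)s,\mathbb Z)<\frac1{4r}$ has density $\frac1{2r}$. The union of these $r$ sets has upper density at most $\frac12$, so there is a sequence $s_\ell\to\infty$ outside it.

Take $n=\lceil2^{s_\ell}\rceil$. Then $\log_2n=s_\ell+o(1)$, so (3) fails for every $j\le r$. Along this sequence, $\mathsf P(G\models\varphi)\to0$.

## 5. The upper limit is one

**Proposition 6.** *Let $n=\lceil2^{k/\beta}\rceil$. As $k\to\infty$, a.a.s. $G(n,p)$ contains a $k$-frame with $|I|=r$.*

This completes the proof of Theorem 1. Indeed, by Lemma 4 we only need to check (A3) for such a frame. If $\varnothing\ne T\subsetneq I$ and $x$ is any vertex, then $|T\cup\{x\}|\le r$. By Lemma 5(i), $\Gamma(T\cup\{x\})\neq\varnothing$, so $x$ has a neighbour in $\Gamma(T)$.

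*Proof of Proposition 6.* Put $N=2^k$. Then
$$N\le n^\beta\le N+1,\qquad Np\le1,\qquad k\le\log_2n.$$
Choose constants as follows:

* an integer $h\ge1$ with $\frac{2\alpha}{3h}<1-\alpha$, and $L=2h+3$;
* a number $\delta$ with $0<\delta<\min\{\alpha/3,1-\alpha\}$, and also $\delta<\frac12-\alpha$ if $\alpha<\frac12$;
* $\varepsilon=\delta/(6L)$, and an integer $D\ge9(L+1)/\varepsilon$.

Put
$$t=\lceil n^\delta\rceil,\qquad d=\lceil n^{2\alpha/(3h)}\rceil,\qquad m=\varepsilon p^{-1}\ln n.$$

We reveal $G$ by *testing* pairs of vertices. Conditionally on all earlier tests, the untested pairs are edges independently with probability $p$. Since
$$(1-p)^{L(m+L)}\ge e^{-2pL(m+L)}\ge n^{-3L\varepsilon}=n^{-\delta/2},$$
we have the following fact.

$(\star)$ *Given $t$ disjoint sets of untested pairs, each of size at most $L(m+L)$, with probability at least $1-\exp(-n^{\delta/2})$ one of the sets contains no edge.*

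Step 1 below succeeds a.a.s. Steps 2–4 consist of polynomially many operations, each of which fails with conditional probability $\exp(-n^{\Omega(1)})$. So the whole construction succeeds a.a.s.

### Step 1. Choosing $I$ and $C$

Fix a set $Q$ of $q=\lceil N^{2/3}\rceil$ vertices and a subset $T\subseteq Q$ of size $r-1$. Note that $qp\to0$.

Test the pairs between $T$ and $V\setminus Q$. Let $V_0$ be the set of vertices of $V\setminus Q$ adjacent to all of $T$. If $r=1$, this means $V_0=V\setminus Q$. The variable $p|V_0|$ has mean $(n-q)p^r=N+O(1)$ and variance at most $np^{r+1}\le1$. By Chebyshev's inequality, a.a.s.
$$\big|\,p|V_0|-N\,\big|\le\sqrt N.$$

Now test the pairs between $Q\setminus T$ and $V\setminus Q$. The numbers of neighbours in $V_0$ of the vertices of $Q\setminus T$ are independent $\mathrm{Bin}(|V_0|,p)$ variables. Their mean is within $\sqrt N$ of $N$, and their variance is $(1+o(1))N$. By the de Moivre–Laplace local limit theorem, each equals $N$ with probability $\Omega(N^{-1/2})$.

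Since $q/\sqrt N\to\infty$, a.a.s. some $v\in Q\setminus T$ has exactly $N$ neighbours in $V_0$. Put $I=T\cup\{v\}$.

Test the pairs inside $Q$. With probability at least $1-rqp=1-o(1)$, no edge inside $Q$ meets $I$. Then $I$ is independent, and $C=\Gamma(I)$ is a subset of $V\setminus Q$ of size exactly $N$. Identify $C$ with $\{0,1\}^k$ arbitrarily.

Let $R$ be the set of vertices outside $Q$ with no neighbour in $I$. A.a.s. every vertex of $Q$ has degree at most $2np$, so $|R|=(1-o(1))n$. Split $R$ into sets $R_0$ and $R_1$ with $|R_0|=\lceil n/2\rceil$ and $|R_1|\ge n/3$. No pair inside $C\cup R$ has been tested.

### Step 2. Choosing the ports

The *ports* will be the vertices of the even cycles that have neighbours in $C$. When $\beta=\alpha$, that is, when $1/\alpha$ is an integer, we let one port serve $D$ vertices of $C$. This keeps the configuration small enough for $(\star)$ to apply.

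Test all pairs between $C$ and $R_0$. The *trace* of a vertex is its set of neighbours in $C$. With probability $1-\exp(-n^{\Omega(1)})$, the following hold for some constant $\gamma>0$.

* **(P1)** For each $c\in C$, at least $np/10$ vertices of $R_0$ have trace $\{c\}$.
* **(P2)** If $\beta=\alpha$, then for each $M\subseteq C$ with $|M|\ge N/D$, at least $\gamma n$ vertices of $R_0$ have as their trace a $D$-element subset of $M$.

For (P1), a given vertex has trace $\{c\}$ with probability $p(1-p)^{N-1}\ge p/e$. Apply Chernoff's inequality and a union bound.

For (P2), we have $Np\to1$. The relevant probability $\binom{|M|}{D}p^D(1-p)^{N-D}$ is therefore bounded below by a positive constant. For small enough $\gamma$, the failure probability for one $M$ is $e^{-\Omega(n)}$. There are at most $2^N=e^{o(n)}$ sets $M$.

For $1\le i\le k$ and $\sigma\in\{0,1\}$, let $C_{i,\sigma}=\{c\in C:c_i=\sigma\}$. We choose disjoint sets of ports $P_{i,\sigma}\subseteq R_0$ such that

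* the traces of the vertices of $P_{i,\sigma}$ partition $C_{i,\sigma}$, and
* the union $P$ of all the sets $P_{i,\sigma}$ is independent.

Treat the pairs $(i,\sigma)$ in turn, adding ports one at a time. Let $M$ be the part of $C_{i,\sigma}$ not yet covered by the traces of $P_{i,\sigma}$. While $M\ne\varnothing$, choose $t$ *candidates* in $R_0$ that have never been candidates before, as follows.

* If $\beta=\alpha$ and $|M|\ge N/D$, choose vertices whose traces are $D$-element subsets of $M$.
* Otherwise, fix $c\in M$ and choose vertices with trace $\{c\}$.

Test the pairs between the candidates and all earlier ports. Add to $P_{i,\sigma}$ a candidate adjacent to no earlier port.

There are at most $kN$ such steps, so at most $kNt=o(n)$ candidates are used in all. For each $c$, at most $kt=o(np)$ of them have trace $\{c\}$. By (P1) and (P2), new candidates are always available.

At all times,
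$$4N+(L+1)|P|\le m.\tag{4}$$
If $\beta<\alpha$, this follows from $|P|\le kN=o(1/p)$. If $\beta=\alpha$, then
$$|P|\le2k\Big(\frac N{2D}+\frac ND\Big)=\frac{3kN}D.$$
In that case $p$ times the left side of (4) is at most $4+\frac\varepsilon3\log_2n\le\varepsilon\ln n$.

In particular, there are always at most $m$ earlier ports. So $(\star)$ supplies a suitable candidate at each step.

### Step 3. Building many possible paths and triangles

For each $i$, order $P_{i,0}\cup P_{i,1}$ cyclically. This set has at least $N/D\ge3$ elements. Call a pair of consecutive ports a *link*. A link is *even* if both its ports lie in the same $P_{i,\sigma}$, and *odd* otherwise. There are $|P|$ links.

We have the following *tasks*.

* For each link, join its two ports by a path whose length has the parity of the link.
* If $r\ge2$, then for each $c\in C$, find a triangle $uvw$ with $c\sim u$ and $c\sim v$.

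A *gadget* for a task is the set of inner vertices of such a path, or the vertex set of such a triangle. The edges required by the task are its *intended* edges. We construct $t$ gadgets for every task. They will all be pairwise disjoint subsets of $R_1$ of size at most $L$.

**Recruiting.** Initially every vertex of $R_1$ is *free*. Let $x$ be a vertex of $C\cup P$, or a vertex of $R_1$ that is no longer free. To say that $x$ *recruits $s$ vertices* means that we test pairs $xy$ with $y$ free, one at a time, until $s$ edges are found. The $s$ neighbours found then cease to be free.

Each vertex will recruit at most once, so these pairs have not been tested before. We will always have $s=o(np)$, and only $o(n)$ vertices will be recruited in all. Thus at least $n/4$ vertices remain free, and each recruitment fails with probability $e^{-\Omega(np)}$.

**Paths.** Each port recruits $2t$ vertices, $t$ for each of its two links. For a link $ab$, match the corresponding recruits of $a$ and $b$ into $t$ pairs. For each such pair $(a',b')$, proceed as follows.

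1. If the link is even, $b'$ recruits one vertex $b''$. If it is odd, put $b''=b'$.
2. By repeated recruiting, grow complete $d$-ary trees of height $h$ rooted at $a'$ and at $b''$.
3. Test pairs consisting of one leaf from each tree, stopping when an edge is found.

Leaves do not recruit, so the $d^{2h}\ge n^{4\alpha/3}$ pairs in item 3 are untested. The probability that none is an edge is at most $\exp(-n^{\alpha/3})$.

The edge found completes an $a$–$b$ path through the two trees. Its length is $2h+3$ for an odd link and $2h+4$ for an even link. Its inner vertices, at most $L$ in number, form a gadget.

This construction recruits
$$O(kNt\,d^h)=n^{\beta+\delta+2\alpha/3+o(1)}=o(n)$$
vertices, because $\beta\le1-\alpha$ and $\delta<\alpha/3$. Also $t,d=o(np)$, by the choice of $\delta$ and $h$.

**Triangles.** Suppose $r\ge2$. Then $\alpha<\frac12$ by (2), and so $\sqrt n=o(np)$. Each $c\in C$ recruits a set $R_c$ of $\lfloor\sqrt n\rfloor$ vertices. Repeat the following $t$ times.

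1. Choose $u\in R_c$ not yet in a gadget. Test pairs $uv$, with $v\in R_c\setminus\{u\}$ not yet in a gadget, until an edge $uv$ is found.
2. Let $u$ recruit $\lfloor\sqrt n\rfloor$ vertices. Test pairs $vw$, with $w$ among these recruits, until an edge $vw$ is found.

Then $\{u,v,w\}$ is a gadget for $c$. Since $t=o(\sqrt n)$, each of the two searches has at least $\sqrt n/2$ untested pairs available. It fails with probability at most $\exp(-n^{1/2-\alpha}/2)$.

This construction recruits $O(Nt\sqrt n)=o(n)$ vertices, because $\beta\le\alpha$ and $\delta<\frac12-\alpha$.

**No unwanted edge has been revealed.** No pair between $R_1$ and $C\cup R$ was tested before this step. Every edge found in this step either joins a recruit to its recruiter, or ends one of the searches above. The edges that end searches are intended. The edge joining a gadget vertex to its recruiter is also intended. Hence:

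$(\star\star)$ *Every edge revealed so far that joins a gadget vertex to a vertex of $C$, of $P$, or of a gadget is an intended edge.*

### Step 4. Making the configuration induced

Process the tasks one at a time, accepting one gadget for each. Let $K$ be the union of $C$, $P$ and the gadgets accepted so far. By (4),
$$|K|\le N+|P|+L|P|+3N\le m.$$

For each of the $t$ gadgets $J$ of the current task, consider the untested pairs inside $J$ or between $J$ and $K$. These $t$ sets of pairs are disjoint, and each has size at most $L(m+L)$. Test them. By $(\star)$, we can accept a gadget $J$ whose set contains no edge.

The tests made for earlier tasks in this step did not involve $J$. So, by $(\star\star)$, the only edges inside $J$ or between $J$ and $K$ are the intended ones.

At the end, let $A$ be the union of $P$ and the accepted gadgets, and put $X=I\cup A$. We check that $X$ is a $k$-frame.

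The set $P$ is independent, and all other edges of $G[A]$ are intended. Hence $G[A]$ consists of one cycle $Z_i$ through $P_{i,0}\cup P_{i,1}$ for each $i$, together with one triangle for each $c\in C$ if $r\ge2$. Since $I$ is independent and $A\subseteq R$, the isolated vertices of $G[X]$ are exactly those of $I$.

By the choice of path parities, giving colour $\sigma$ to the ports in $P_{i,\sigma}$ extends to a proper 2-colouring of $Z_i$. So $Z_i$ is even, and (F1) holds.

The only vertices of $Z_i$ with neighbours in $C$ are its ports. The traces of $P_{i,\sigma}$ partition $C_{i,\sigma}$, which gives (F2). No two ports are adjacent, which gives (F3). Finally, the only edges between $C$ and an accepted triangle are the intended ones, which gives (F4).

Thus $X$ is a $k$-frame with $|I|=r$. This proves Proposition 6, and with it Theorem 1. ∎
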